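\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[width=16cm,height=24cm,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bet}{\boldsymbol{\eta}}
\newcommand{\bze}{\boldsymbol{\zeta}}
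\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Homogenization of hyperbolic systems: a short proof]{A short proof of operator error estimates for homogenization of periodic hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\A_\eps$ be a selfadjoint matrix strongly elliptic second order operator in $L_2(\R^d;\C^n)$ whose coefficients are bounded periodic functions of $\x/\eps$. Yu.~M.~Meshkova approximated the operator $\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})$ with error $O(\eps(1+|\tau|))$ in the $(H^1\to L_2)$-norm and, with a corrector, in the $(H^2\to H^1)$-norm. We give a short self-contained proof of both estimates in their original generality, including an oscillating matrix density. It consists of one bound for the defect of an explicit approximate Bloch wave and one trigonometric identity. No perturbation theory, resolvent approximation, or flux corrector is used.
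\end{abstract}

\maketitle

\section*{Introduction}

This note concerns error estimates in operator norms for wave propagation in a periodic medium with a small period. Its purpose is to show that the two main estimates of \cite{M1} follow by a direct calculation from the cell problem and the spectral theorem.

\subsection{The class of operators}\label{s:class}
Let $\Gamma\subset\R^d$ be a lattice. For a $\Gamma$-periodic function $\phi$ we write $\phi^\eps(\x)=\phi(\x/\eps)$, $\eps>0$, and denote its mean value by $\overline{\phi}$. Let $\D=-i\nabla$, and let $b(\D)=\sum_{j=1}^d b_jD_j$ have constant $(m\times n)$-matrix coefficients, with
\begin{equation}\label{b}
\alpha_0|\bxi|^2\mathbf 1_n\le b(\bxi)^*b(\bxi)\le\alpha_1|\bxi|^2\mathbf 1_n,\qquad\bxi\in\R^d,\quad 0<\alpha_0\le\alpha_1<\infty .
\end{equation}
Let $g(\x)>0$ and $f(\x)$ be $\Gamma$-periodic matrices of sizes $m\times m$ and $n\times n$ such that $g^{\pm1},f^{\pm1}\in L_\infty$. The operator
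\[
\A_\eps=(f^\eps)^*b(\D)^*g^\eps b(\D)f^\eps
\]
in $L_2(\R^d;\C^n)$ is generated by the form $\|(g^\eps)^{1/2}b(\D)f^\eps\uu\|^2_{L_2}$, $f^\eps\uu\in H^1(\R^d;\C^n)$. The matrix $Q=(ff^*)^{-1}$ plays the role of the density. The \textit{effective operator} is $\A^0=f_0b(\D)^*g^0b(\D)f_0$, where $f_0=(\overline Q)^{-1/2}$ and $g^0$ is the effective matrix (see Subsection~\ref{s:cell}). We compare the sandwiched operators
\[
W_\eps(\tau)=f^\eps\A_\eps^{-1/2}\sin(\tau\A_\eps^{1/2})(f^\eps)^{-1},\qquad
W_0(\tau)=f_0(\A^0)^{-1/2}\sin(\tau(\A^0)^{1/2})f_0^{-1},\qquad\tau\in\R .
\]

\subsection{Operator error estimates for hyperbolic systems}
For the resolvent of $\A_\eps$, estimates of order $\eps$ in operator norms were obtained by M.~Sh.~Birman and T.~A.~Suslina \cite{BSu1,BSu2} by a spectral method. The shift method of V.~V.~Zhikov and S.~E.~Pastukhova \cite{ZhP} gives another route to such estimates. The operator cosine was approximated in the $(H^2\to L_2)$-norm in \cite{BSu3}. Then Yu.~M.~Meshkova \cite{M1} proved that, for all $\eps>0$ and $\tau\in\R$,
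\begin{align}
\|W_\eps(\tau)-W_0(\tau)\|_{H^1(\R^d)\to L_2(\R^d)}&\le C\eps(1+|\tau|),\label{M-1}\\
\|W_\eps(\tau)-(I+\eps\Lambda^\eps b(\D)\Pi_\eps)W_0(\tau)\|_{H^2(\R^d)\to H^1(\R^d)}&\le C\eps(1+|\tau|).\label{M-2}
\end{align}
Here $\Lambda$ solves the cell problem and $\Pi_\eps$ is a frequency cut-off (see Subsection~\ref{s:notation}). The proof in \cite{M1} rests on threshold approximations, furnished by analytic perturbation theory, for the spectral projection, the resolvent, and the square root of the Bloch fibers of the operator. M.~A.~Dorodnyi and T.~A.~Suslina \cite{DSu1,DSu2} showed that in general neither the norms nor the growth in $\tau$ can be improved. Later developments are surveyed in \cite{DSu3}.

The shortest earlier derivation of such estimates known to us is Meshkova's argument of Trotter--Kato type \cite{M2}, given for positive definite operators with lower order terms and unit density. It takes as input the approximations of the resolvent, including the one with corrector, so a complete proof along those lines contains the elliptic theory as well. For the scalar wave equation in a bounded domain, F.~Lin and Z.~Shen \cite{LS} obtained related estimates by the energy method, using bounded correctors and flux correctors.

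\subsection{Main result}
We prove \eqref{M-1} and \eqref{M-2} under the assumptions of Subsection~\ref{s:class} alone; see Theorem~\ref{t:main}. The constant depends only on $\alpha_0$, $\alpha_1$, the $L_\infty$-norms of $g^{\pm1}$ and $f^{\pm1}$, and the inradius of the Brillouin zone. As in \cite{M2}, the factor $1+|\tau|$ in \eqref{M-1} can be replaced by $|\tau|$. The estimates are those of \cite{M1}; our contribution is the proof.

\subsection{Method}
Like \cite{BSu1,M1}, we decompose the operator into fibers indexed by the quasimomentum $\kk$. However, we never approximate their eigenvalues, projections, or resolvents. We insert the function $\cc+\Lambda b(\kk)\cc$, $\cc\in\C^n$, into the quadratic form of the fiber and find that its defect is $O(|\kk|^2)$ \textit{in the norm dual to the energy norm}. For this it is enough that the leading term of the defect has mean zero, which is the definition of the effective operator. No further cell problem has to be solved. A trigonometric identity converts the defect bound into an energy estimate for the sine. On a fiber the energy norm dominates $|\kk|$ times the $L_2$-norm, so this one estimate gives both \eqref{M-1} and \eqref{M-2}.

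The ingredients have precedents. Our trial function is the first order Taylor--Bloch wave of A.~Benoit and A.~Gloria \cite{BG}, who control the ``eigendefect'' by a hierarchy of extended correctors and apply energy estimates for smooth data; see also \cite{DGR}. The trigonometric identity is Duhamel's formula integrated by parts in time, and this integration by parts is a standard step of the energy method (cf.\ \cite{LS}). Fiberwise analysis without analytic perturbation theory was developed for resolvents in \cite{CW,LZ} and, in time-weighted norms, for evolution problems in \cite{CEW}. The inequalities \eqref{poinc} and the operator $\Pi_\eps$ come from the work of Birman and Suslina.

\subsection{Plan of the paper}
Section~\ref{s:abs} contains the trigonometric identity in operator form. In Section~\ref{s:per} we estimate the defect and approximate the sine on a fiber. In Section~\ref{s:hom} we integrate over the quasimomentum and apply the result to the Cauchy problem.

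\subsection{Notation}\label{s:notation}
Let $\widetilde\Gamma$ be the lattice dual to $\Gamma$, so that $e^{i\langle\p,\x\rangle}$, $\p\in\widetilde\Gamma$, is the Fourier basis on the torus $\T=\R^d/\Gamma$. We put
\[
\widetilde\Omega=\{\kk\in\R^d:\ |\kk|<|\kk+\p|,\ 0\ne\p\in\widetilde\Gamma\},\qquad 2r_0=\min_{0\ne\p\in\widetilde\Gamma}|\p| .
\]
The Brillouin zone $\widetilde\Omega$ contains the ball $|\kk|<r_0$. The operator $\Pi_\eps$ multiplies the Fourier transform $\widehat\uu$ by the indicator of $\widetilde\Omega/\eps$. The $H^s(\R^d)$-norm of $\uu$ is the $L_2$-norm of $(1+|\bxi|^2)^{s/2}\widehat\uu$.

The torus carries the Lebesgue measure normalized to have mass one. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$, applied to periodic functions, refer to $L_2(\T)$. The index $L_2$ refers to $L_2(\R^d)$. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on
\begin{equation}\label{data}
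\alpha_0,\quad\alpha_1,\quad\|g\|_{L_\infty},\quad\|g^{-1}\|_{L_\infty},\quad\|f\|_{L_\infty},\quad\|f^{-1}\|_{L_\infty},
\end{equation}
and $X\asymp Y$ if $X\lesssim Y\lesssim X$. \textit{These constants do not depend on the lattice.}

\section{Abstract scheme}\label{s:abs}

For $\tau\in\R$ put $h_\tau(\lambda)=\lambda^{-1}\sin(\tau\lambda)$, $h_\tau(0)=\tau$. Then
\begin{equation}\label{h}
|h_\tau(\lambda)|\le|\tau|,\qquad|\lambda h_\tau(\lambda)|\le1 .
\end{equation}

\begin{lemma}\label{l:abs}
Let $B$ and $B_0$ be positive definite selfadjoint operators in Hilbert spaces $\mathfrak H$ and $\mathfrak N$, respectively, where $\dim\mathfrak N<\infty$. Let $J:\mathfrak N\to\Dom B$ be a linear map such that
\begin{equation}\label{hyp}
|(BJc,Bw)_{\mathfrak H}-(JB_0^2c,w)_{\mathfrak H}|\le\varkappa\|c\|_{\mathfrak N}\|Bw\|_{\mathfrak H},\qquad c\in\mathfrak N,\quad w\in\Dom B .
\end{equation}
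Then for $\tau\in\R$ the operator $E=Jh_\tau(B_0)-h_\tau(B)J$ satisfies $\|BE\|_{\mathfrak N\to\mathfrak H}\le2\varkappa|\tau|$.
\end{lemma}

\begin{proof}
Put $K=BJ-B^{-1}JB_0^2$. The left-hand side of \eqref{hyp} is $|(Kc,Bw)_{\mathfrak H}|$, and $B$ is onto. Hence $\|K\|\le\varkappa$, and it suffices to check that
\begin{equation}\label{duh}
BE=\int_0^\tau\bigl(I-\cos((\tau-s)B)\bigr)K\cos(sB_0)\,ds .
\end{equation}
For $\lambda,\omega>0$ we have $(\lambda^2-\omega^2)\int_0^\tau\cos((\tau-s)\lambda)\cos(s\omega)\,ds=\lambda\sin(\tau\lambda)-\omega\sin(\tau\omega)$, whence
\begin{equation}\label{trig}
\lambda\bigl(h_\tau(\omega)-h_\tau(\lambda)\bigr)=\Bigl(\lambda-\frac{\omega^2}{\lambda}\Bigr)\int_0^\tau\bigl(1-\cos((\tau-s)\lambda)\bigr)\cos(s\omega)\,ds .
\end{equation}
If $B_0c=\omega c$, then $BEc=B(h_\tau(\omega)-h_\tau(B))Jc$ and $Kc=(B-\omega^2B^{-1})Jc$. By \eqref{trig} and the spectral theorem for $B$, the two sides of \eqref{duh} agree on $c$. Such vectors span $\mathfrak N$.
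\end{proof}

\section{Periodic differential operators}\label{s:per}

Throughout this section $\eps=1$, and we write $\A=\A_1$, $W=W_1$, $\Pi=\Pi_1$.

Let $\kk\in\widetilde\Omega$ and $\p\in\widetilde\Gamma$. Then $|\kk+\p|\ge|\kk|$, so that $2|\kk+\p|\ge|\p|\ge2r_0$ if $\p\ne0$. Expanding $\w\in H^1(\T;\C^n)$ in a Fourier series and using \eqref{b}, we obtain
\begin{equation}\label{poinc}
\max\bigl\{|\kk|\,\|\w\|,\ r_0\|\w-\overline\w\|\bigr\}\le\|(\D+\kk)\w\|\asymp\|b(\D+\kk)\w\| .
\end{equation}

\subsection{The effective matrix}\label{s:cell}
By \eqref{poinc} with $\kk=0$ and the Lax--Milgram lemma, there is a unique $(n\times m)$-matrix $\Lambda\in H^1(\T)$ with $\overline\Lambda=0$ such that $\widetilde g:=g(\mathbf 1_m+b(\D)\Lambda)$ satisfies
\begin{equation}\label{cell}
(\widetilde g\bet,b(\D)\w)=0,\qquad\bet\in\C^m,\quad\w\in H^1(\T;\C^n).
\end{equation}
The effective matrix $g^0$ is the mean value of $\widetilde g$.

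Put $\bze=\bet+b(\D)\Lambda\bet$. Taking $\w=\Lambda\bet$ in \eqref{cell}, we get $\langle g^0\bet,\bet\rangle=(g\bze,\bet)=(g\bze,\bze)$. Thus $g^0$ is Hermitian and $\|\bze\|\lesssim|\bet|$. Also $|\bet|\le\|\bze\|$, since $\overline{\bze}=\bet$. Together with \eqref{poinc} for $\kk=0$, this gives
\begin{equation}\label{Lambda}
\langle g^0\bet,\bet\rangle\asymp|\bet|^2,\qquad\|\widetilde g\bet\|\lesssim|\bet|,\qquad\|\Lambda\bet\|\lesssim r_0^{-1}|\bet| .
\end{equation}

\subsection{Direct integral decomposition}
Multiplication by $f$ maps $L_2(\R^d;\C^n)$ unitarily onto the same space with the inner product $(Q\uu,\vv)_{L_2}$. In this weighted space, $\mathcal L=f\A f^{-1}$ is the selfadjoint operator generated by the form $(gb(\D)\uu,b(\D)\uu)_{L_2}$, $\uu\in H^1$, and $W(\tau)=h_\tau(\mathcal L^{1/2})$. The same applies to $W_0(\tau)$, with $\overline Q$ and $g^0$ in place of $Q$ and $g$. Both forms are $\asymp\|\D\uu\|_{L_2}^2$, so \eqref{h} yields
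\begin{equation}\label{rough}
\|W(\tau)\bpsi\|_{L_2}+\|W_0(\tau)\bpsi\|_{L_2}\lesssim|\tau|\,\|\bpsi\|_{L_2},\qquad
\|\D W(\tau)\bpsi\|_{L_2}+\|\D W_0(\tau)\bpsi\|_{L_2}\lesssim\|\bpsi\|_{L_2}.
\end{equation}

Let $\mathfrak H$ be $L_2(\T;\C^n)$ with the inner product $(Q\uu,\w)$; note that $\|\w\|_{\mathfrak H}\asymp\|\w\|$. For $0\ne\kk\in\widetilde\Omega$, let $B(\kk)$ be the nonnegative selfadjoint operator in $\mathfrak H$ with domain $H^1(\T;\C^n)$ such that
\[
(B(\kk)\uu,B(\kk)\w)_{\mathfrak H}=(gb(\D+\kk)\uu,b(\D+\kk)\w).
\]
By \eqref{poinc}, this form is closed, $B(\kk)$ is positive definite, and
\begin{equation}\label{B}
\|B(\kk)\w\|_{\mathfrak H}\asymp\|(\D+\kk)\w\| .
\end{equation}
Let $\mathfrak N\subset\mathfrak H$ be the subspace of constants; its inner product is $\langle\overline Q\cc,\cc'\rangle$. Let $B_0(\kk)$ be the positive selfadjoint operator in $\mathfrak N$ defined by
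\begin{equation}\label{B0}
\overline Q\,B_0(\kk)^2=b(\kk)^*g^0b(\kk).
\end{equation}
Then $|B_0(\kk)^2\cc|\lesssim|\kk|^2|\cc|$, and $W_0(\tau)$ is the Fourier multiplier whose symbol at $\kk$ is $h_\tau(B_0(\kk))$.

The Gelfand transformation $\vv\mapsto\widetilde\vv$ and its inverse are given by
\begin{equation}\label{gelf}
\widetilde\vv(\kk,\x)=\sum_{\p\in\widetilde\Gamma}\widehat\vv(\kk+\p)e^{i\langle\p,\x\rangle},\qquad
\vv(\x)=(2\pi)^{-d/2}\int_{\widetilde\Omega}e^{i\langle\kk,\x\rangle}\widetilde\vv(\kk,\x)\,d\kk .
\end{equation}
By Plancherel's theorem, it is unitary from $L_2(\R^d)$ onto $L_2(\widetilde\Omega;L_2(\T))$. The first formula shows that $\D$ becomes $\D+\kk$, and the second shows that multiplication by a periodic function acts fiberwise. Hence the form and the inner product that define $\mathcal L$ are the integrals over $\kk$ of those that define $B(\kk)^2$. In other words, $\mathcal L$ becomes the direct integral of the operators $B(\kk)^2$. A bounded Borel function of a direct integral of selfadjoint operators is the direct integral of that function of the fibers \cite[Theorem~XIII.85]{RS}. Thus $W(\tau)$ acts on the fibers as $h_\tau(B(\kk))$.

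\subsection{The defect of the approximate Bloch wave}
Fix $0\ne\kk\in\widetilde\Omega$ and write $B=B(\kk)$, $B_0=B_0(\kk)$. For $\cc\in\mathfrak N$ put
\[
N\cc=\Lambda b(\kk)\cc,\qquad J\cc=\cc+N\cc\in H^1(\T;\C^n).
\]
By \eqref{Lambda},
\begin{equation}\label{N}
\|N\cc\|\lesssim r_0^{-1}|\kk|\,|\cc| .
\end{equation}

\begin{lemma}\label{l:defect}
Condition \eqref{hyp} holds with $\varkappa\lesssim r_0^{-1}|\kk|^2$.
\end{lemma}

\begin{proof}
We have $gb(\D+\kk)J\cc=\widetilde g\,b(\kk)\cc+gb(\kk)N\cc$. Therefore, by \eqref{cell},
\[
\begin{split}
(BJ\cc,B\w)_{\mathfrak H}-(JB_0^2\cc,\w)_{\mathfrak H}
={}&\bigl(b(\kk)^*\widetilde g\,b(\kk)\cc-QB_0^2\cc,\ \w\bigr)\\
&+\bigl(gb(\kk)N\cc,\ b(\D+\kk)\w\bigr)-\bigl(QNB_0^2\cc,\ \w\bigr).
\end{split}
\]
The function $b(\kk)^*\widetilde g\,b(\kk)\cc-QB_0^2\cc$ has mean zero by \eqref{B0}, so in the first term $\w$ may be replaced by $\w-\overline\w$. By \eqref{Lambda} and \eqref{N}, the moduli of the three terms are then bounded, up to constants, by
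\[
|\kk|^2|\cc|\,\|\w-\overline\w\|,\qquad r_0^{-1}|\kk|^2|\cc|\,\|(\D+\kk)\w\|,\qquad r_0^{-1}|\kk|^3|\cc|\,\|\w\| .
\]
By \eqref{poinc} and \eqref{B}, each of these is $\lesssim r_0^{-1}|\kk|^2\|\cc\|_{\mathfrak N}\|B\w\|_{\mathfrak H}$.
\end{proof}

\subsection{Approximation of the sine on a fiber}

\begin{proposition}\label{p:fiber}
For $\tau\in\R$ and $\cc\in\C^n$, the function $\e=h_\tau(B)\cc-Jh_\tau(B_0)\cc$ satisfies
\begin{align}
\|\e\|+\|Nh_\tau(B_0)\cc\|&\lesssim r_0^{-1}|\tau|\,|\kk|\,|\cc|,\label{f1}\\
\|(\D+\kk)\e\|&\lesssim r_0^{-1}\bigl(|\kk|+|\tau|\,|\kk|^2\bigr)|\cc| .\label{f2}
\end{align}
\end{proposition}

\begin{proof}
With $E$ as in Lemma~\ref{l:abs}, we have $\e=-E\cc-h_\tau(B)N\cc$. By \eqref{poinc}, \eqref{B}, and Lemmas~\ref{l:abs} and~\ref{l:defect},
\[
|\kk|\,\|E\cc\|\le\|(\D+\kk)E\cc\|\lesssim r_0^{-1}|\tau|\,|\kk|^2|\cc| .
\]
By \eqref{h}, \eqref{B}, and \eqref{N},
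\[
\|h_\tau(B)N\cc\|+\|Nh_\tau(B_0)\cc\|\lesssim r_0^{-1}|\tau|\,|\kk|\,|\cc|,\qquad
\|(\D+\kk)h_\tau(B)N\cc\|\lesssim r_0^{-1}|\kk|\,|\cc| .
\]
These inequalities imply \eqref{f1} and \eqref{f2}.
\end{proof}

\section{Homogenization of hyperbolic systems}\label{s:hom}

\subsection{Approximation of the sandwiched operator sine}

\begin{theorem}\label{t:main}
Under the assumptions of Subsection~\textup{\ref{s:class}}, for all $\eps>0$ and $\tau\in\R$ we have
\begin{align}
\|W_\eps(\tau)-W_0(\tau)\|_{H^1(\R^d)\to L_2(\R^d)}&\le Cr_0^{-1}\eps|\tau|,\label{main1}\\
\|W_\eps(\tau)-(I+\eps\Lambda^\eps b(\D)\Pi_\eps)W_0(\tau)\|_{H^2(\R^d)\to H^1(\R^d)}&\le Cr_0^{-1}\eps(1+|\tau|).\label{main2}
\end{align}
The constant $C$ depends only on the quantities \eqref{data}.
\end{theorem}

\begin{proof}
First let $\eps=1$. Put $V=\Lambda b(\D)\Pi W_0(\tau)$ and $R=W(\tau)-W_0(\tau)-V$. The two estimates follow from
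\begin{align}
\|R\bpsi\|_{L_2}+\|V\bpsi\|_{L_2}&\lesssim r_0^{-1}|\tau|\,\|\D\bpsi\|_{L_2},&&\bpsi\in H^1,\label{g1}\\
\|\D R\bpsi\|_{L_2}&\lesssim r_0^{-1}\bigl(\|\D\bpsi\|_{L_2}+|\tau|\,\|\Delta\bpsi\|_{L_2}\bigr),&&\bpsi\in H^2 .\label{g2}
\end{align}
Neither $\Pi$ nor $I-\Pi$ increases the right-hand sides, so it suffices to treat two cases.

Suppose that $\Pi\bpsi=\bpsi$. By \eqref{gelf}, the fiber of $\bpsi$ at $\kk$ is the constant $\cc=\widehat\bpsi(\kk)$. The fibers of $V\bpsi$ and $R\bpsi$ are then the functions $Nh_\tau(B_0)\cc$ and $\e$ of Proposition~\ref{p:fiber}. Squaring \eqref{f1}, \eqref{f2} and integrating over $\widetilde\Omega$, we obtain \eqref{g1}, \eqref{g2}.

Suppose that $\Pi\bpsi=0$. Then $V\bpsi=0$, because $\Pi$ commutes with $W_0(\tau)$. Moreover, $\widehat\bpsi$ vanishes for $|\bxi|<r_0$, so $\|\bpsi\|_{L_2}\le r_0^{-1}\|\D\bpsi\|_{L_2}$. Now \eqref{g1}, \eqref{g2} follow from \eqref{rough}.

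For arbitrary $\eps>0$, apply what has been proved to the lattice $\eps\Gamma$ and the coefficients $g^\eps$, $f^\eps$. This leaves $g^0$, $\overline Q$, and the quantities \eqref{data} unchanged, and it replaces $W$, $\Lambda$, $\Pi$, $r_0$ by $W_\eps$, $\eps\Lambda^\eps$, $\Pi_\eps$, $r_0/\eps$, respectively.
\end{proof}

Theorem~\ref{t:main} contains \eqref{M-1} and \eqref{M-2}, which are Theorems~9.1 and~9.5 of \cite{M1} (arXiv numbering). The interpolation estimates of \cite{M1}, the passage to the Steklov smoothing, and the criteria for removing $\Pi_\eps$ are deduced from these by separate elementary or multiplier bounds. Those deductions do not depend on how \eqref{M-1} and \eqref{M-2} are proved, and we do not repeat them.

\begin{remark}
The cosine estimate of \cite{BSu3} is a by-product. Differentiating \eqref{trig} in $\tau$ and arguing as in Lemma~\ref{l:abs}, we find
\[
J\cos(\tau B_0)-\cos(\tau B)J=\int_0^\tau\sin((\tau-s)B)K\cos(sB_0)\,ds .
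\]
By Lemma~\ref{l:defect} and \eqref{N}, $\|\cos(\tau B)\cc-\cos(\tau B_0)\cc\|\lesssim r_0^{-1}(|\kk|+|\tau|\,|\kk|^2)|\cc|$. Since the sandwiched cosines are uniformly bounded in $L_2$, the proof of Theorem~\ref{t:main} gives
\[
\|f^\eps\cos(\tau\A_\eps^{1/2})(f^\eps)^{-1}-f_0\cos(\tau(\A^0)^{1/2})f_0^{-1}\|_{H^2(\R^d)\to L_2(\R^d)}\lesssim r_0^{-1}\eps(1+|\tau|).
\]
\end{remark}

\subsection{The Cauchy problem}
Let $\uu_\eps$ be the solution of the problem
\[
Q^\eps\partial_\tau^2\uu_\eps=-b(\D)^*g^\eps b(\D)\uu_\eps+Q^\eps\F,\qquad\uu_\eps|_{\tau=0}=0,\quad\partial_\tau\uu_\eps|_{\tau=0}=\bpsi,
\]
and let $\uu_0$ solve the effective problem, in which $Q^\eps$ and $g^\eps$ are replaced by $\overline Q$ and $g^0$.

\begin{corollary}
For $j=1,2$, put $M_j(\tau)=\|\bpsi\|_{H^j(\R^d)}+\|\F\|_{L_1((0,\tau);H^j(\R^d))}$. For $\eps>0$ and $\tau\in\R$, each of the following inequalities holds whenever its right-hand side is finite:
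\begin{align*}
\|\uu_\eps(\cdot,\tau)-\uu_0(\cdot,\tau)\|_{L_2(\R^d)}&\le Cr_0^{-1}\eps|\tau|\,M_1(\tau),\\
\|\uu_\eps(\cdot,\tau)-(I+\eps\Lambda^\eps b(\D)\Pi_\eps)\uu_0(\cdot,\tau)\|_{H^1(\R^d)}&\le Cr_0^{-1}\eps(1+|\tau|)M_2(\tau).
\end{align*}
Here $C$ is the constant of Theorem~\textup{\ref{t:main}}.
\end{corollary}

\begin{proof}
We have $\uu_\eps(\cdot,\tau)=W_\eps(\tau)\bpsi+\int_0^\tau W_\eps(\tau-s)\F(\cdot,s)\,ds$, and the same formula with $W_0$ represents $\uu_0$. It remains to apply \eqref{main1} and \eqref{main2}.
\end{proof}

\end{document}
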